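\documentclass[12pt]{article}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Tr}{\mathrm{Tr}_q}
\newcommand{\id}{\mathrm{id}}

\title{Morita equivalence of Podle\'{s} spheres by reflecting a projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of De Commer's classification of the quantum homogeneous spaces which are $SU_q(2)$-equivariantly Morita equivalent with a Podle\'{s} sphere. The sphere is the universal C$^*$-algebra generated by the entries of a $2\times 2$ projection with a given quantum trace $t$. We show that cutting down by such a projection is an involutive operation which turns $t$ into $t^{-1}$. It therefore carries universal algebras to universal algebras, and the classification follows.
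\end{abstract}

AMS \emph{Mathematics subject classification}: 17B37, 46L08, 46L67

\section*{Introduction}

For $0<q<1$, the Podle\'{s} spheres $S_{qc}^2$, $c\in[0,\infty]$, are mutually non-isomorphic homogeneous spaces for the quantum group $SU_q(2)$ (\cite{Pod,Wor}). Their equivariant Morita equivalence classes were determined by De Commer (\cite{DeC}, Theorem 0.1). The purpose of this note is to derive his result from a few identities between small matrices.

\begin{Theorem}\label{TheoMain} For $x\in[0,\infty]$, put $c(x)=(q^{-x}-q^x)^{-2}$, with $c(0)=\infty$ and $c(\infty)=0$. A quantum homogeneous space of $SU_q(2)$ is equivariantly Morita equivalent with $S^2_{qc(x)}$ if and only if it is isomorphic to $S^2_{qc(|x+m|)}$ for some $m\in\mathbb{Z}$.

In particular, for $x,y\in[0,\infty]$, the spheres $S^2_{qc(x)}$ and $S^2_{qc(y)}$ are equivariantly Morita equivalent if and only if $y=|x+m|$ for some $m\in \mathbb{Z}$.
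\end{Theorem}

The heart of the matter is to show that the two invariant corners of $M_2(C(S_{qc}^2))$ are again Podle\'{s} spheres. In \cite{DeC}, one diagonalizes a Casimir element of a real form of $U_q(sl(2))$ in the irreducible representations of the sphere. This produces a Podle\'{s} sphere inside each corner. That it fills the corner is then deduced from an explicit invariant functional, Boca's finiteness theorem and a weak closure argument. The standard sphere $c=0$ needs a separate proof. A second approach is due to De Commer and Yamashita (\cite{DCY}), who classify all homogeneous spaces of $SU_q(2)$ up to Morita equivalence by weighted graphs. It rests on Tannaka--Kre\u{\i}n duality for module C$^*$-categories and on the universal property of the Temperley--Lieb category. For the related classification of equivariant modules, see \cite{SW}.

Our argument runs as follows. Consider all pairs $(A,e)$ in which $A$ is a unital C$^*$-algebra and $e\in M_2(A)$ is a projection with $qe_{11}+q^{-1}e_{22}=t$. A Podle\'{s} sphere is the universal such pair. To any pair we attach a new one, with algebra $eM_2(A)e$ and with $t^{-1}$ in place of $t$, and a one-line computation shows that doing this twice gives back $(A,e)$. So the corner of a universal pair is universal, and there is no injectivity or surjectivity left to check. On the parameter $x$, this operation acts as $x\mapsto -x-1$, while $e\mapsto 1-e$ acts as $x\mapsto -x$. These two reflections generate the maps $x\mapsto \pm x+m$ of the theorem.

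No quantized enveloping algebra, Hilbert space representation of the spheres or reconstruction theorem is used, and the standard sphere is covered along with the others. About the spheres we quote only what Podle\'{s} proved when introducing them: they are homogeneous and mutually non-isomorphic.

Several ingredients have a history. The projection on the Podle\'{s} spheres was found by Brzezi\'{n}ski and Majid (\cite{BM}), and the presentation of the spheres by a projection with fixed $q$-trace is due to Majid (\cite{Maj}). The projection in our new pair is a Jones projection (\cite{Jon}). The rules $t\mapsto t^{-1}$ and $t\mapsto q+q^{-1}-t$ are those obeyed by the edge weights in \cite{DCY}. The idea of moving a scalar parameter by two involutive functors is familiar from the work of Kruglyak, Rabanovich and Samo\u{\i}lenko on sums of projections (\cite{KRS}). Finally, the Schur lemma argument which concludes our proof is a standard one for ergodic actions (cf.~\cite{Tom}, and Section 1.3 of \cite{DeC}). What we add is the identification of the corners through their universal property. The second theorem of \cite{DeC}, on the quantum projective plane, is a separate result which we do not treat.

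The \emph{first section} fixes definitions and proves two standard lemmas. In the \emph{second section} we construct the reflection and compute the corners. The \emph{third section} contains the proof of Theorem \ref{TheoMain}.

\section*{Notations}

We fix $0<q<1$ and write $\G=SU_q(2)$. C$^*$-algebras are non-zero and unital, homomorphisms are unital and $^*$-preserving, and their tensor products are minimal.

Homomorphisms are applied to matrices entry by entry. We write $1_n$ for the identity matrix and $\varepsilon_1,\varepsilon_2$ for the standard basis of $\mathbb{C}^2$. Scalar matrices are viewed as matrices over any C$^*$-algebra. If $y$ is a scalar matrix and $z$ a matrix over $A$, then $y\otimes z$ is the block matrix $(y_{ij}z)_{ij}$. The \emph{corner} of a projection $p\in A$ is the C$^*$-algebra $pAp$ with unit $p$. Thus $M_2(pAp)$ is the corner of $1_2\otimes p\in M_2(A)$. The \emph{quantum trace} is the map
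\[\Tr:M_2(A)\rightarrow A,\qquad \Tr(z)=qz_{11}+q^{-1}z_{22}.\]

\section{Preliminaries}

\subsection{The quantum group $SU_q(2)$}

The C$^*$-algebra $C(\G)$ is universal for elements $\alpha,\gamma$ such that
\[u=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}\]
is unitary, and $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ (\cite{Wor}). Its Haar state $h$ is faithful (\cite{Nag}). We write $u^{\otimes n}$ for the unitary corepresentation with entries $u_{i_1j_1}\cdots u_{i_nj_n}$. For $n\geq 0$, these entries span a dense subspace of $C(\G)$. The column
\[r=q^{-1/2}\varepsilon_1\otimes \varepsilon_2-q^{1/2}\varepsilon_2\otimes \varepsilon_1\;\in\mathbb{C}^4\]
satisfies $u^{\otimes 2}r=r$. Direct multiplication gives, for $z\in M_2(A)$,
\begin{equation}\label{EqR}
r^*(1_2\otimes z)r=\Tr(z),\qquad \Tr(rr^*)=1_2,\qquad (1_2\otimes r^*)(r\otimes 1_2)=-1_2.
\end{equation}
In the middle identity, $rr^*$ is regarded as an element of $M_2(M_2(\mathbb{C}))$. Its diagonal blocks are $q^{-1}\varepsilon_2\varepsilon_2^*$ and $q\varepsilon_1\varepsilon_1^*$.

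\subsection{Coactions and Morita equivalence}

A \emph{$\G$-algebra} is a C$^*$-algebra $A$ with a continuous, counital coaction $\Gamma:A\rightarrow A\otimes C(\G)$. We use right coactions, as in \cite{Pod}. The automorphism $\alpha\mapsto\alpha$, $\gamma\mapsto\gamma^*$ reverses $\Delta$, and converts them into the left coactions of \cite{DeC}. We regard $A$ and $C(\G)$ as commuting subalgebras of $A\otimes C(\G)$, so that $a\in A$ is \emph{invariant} if $\Gamma(a)=a$. If only the scalars are invariant, $A$ is called \emph{ergodic}, or the function algebra of a \emph{quantum homogeneous space}. Between $\G$-algebras, $\cong$ denotes an equivariant isomorphism.

The corner of a non-zero invariant projection is a $\G$-algebra. If $U\in M_k(C(\G))$ is a unitary corepresentation, then $M_k(A)$ is a $\G$-algebra for
\[z\mapsto U\Gamma(z)U^*.\]
On $M_{2^n}(A)$ we always take $U=u^{\otimes n}$, so that $M_{2^{n+1}}(A)=M_2(M_{2^n}(A))$ as $\G$-algebras. If $p\in A$ is invariant, so is $1_k\otimes p$. We call a column $w\in A^k$ \emph{invariant} if $U\Gamma(w)=w$. In this case $w^*w\in A$ and $ww^*\in M_k(A)$ are invariant, and so is the column $zw$ for any invariant $z\in M_k(A)$.

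Two $\G$-algebras are \emph{$\G$-Morita equivalent} if they are equivariantly isomorphic to the corners of two full invariant projections $p$ and $1-p$ in some $\G$-algebra. Here \emph{full} means contained in no proper ideal. This is the linking algebra form of the usual definition by imprimitivity bimodules, and it is an equivalence relation (see e.g.~\cite{NV}).

\begin{Lem}\label{LemFull} Let $A$ be a $\G$-algebra and $e\in M_2(A)$ an invariant projection with $\Tr(e)=t1$, $t>0$. Then $A$ and $eM_2(A)e$ are $\G$-Morita equivalent.
\end{Lem}

\begin{proof} Use $U=1\oplus u$ on $M_3(A)$, and let $D$ be the corner of $1\oplus e$. The invariant projections $1\oplus 0$ and $0\oplus e$ of $D$ have corners $A$ and $eM_2(A)e$. The elements $w_i=\left(\begin{smallmatrix}0&0\\ e\varepsilon_i&0\end{smallmatrix}\right)$ lie in $(0\oplus e)D(1\oplus 0)$, and
\[w_1w_1^*+w_2w_2^*=0\oplus e,\qquad qw_1^*w_1+q^{-1}w_2^*w_2=t(1\oplus 0).\]
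So an ideal containing one of the two projections contains the other, and both are full.
\end{proof}

\begin{Lem}\label{LemCol} Let $p,p'$ be invariant projections in a $\G$-algebra $D$, with $pDp'\neq 0$. Then for some $n\geq0$ there is a non-zero invariant column $w\in D^{2^n}$ with entries in $pDp'$.
\end{Lem}

\begin{proof} Take $0\neq d\in pDp'$. Then $\Gamma(d)\neq 0$ by counitality. As $h$ is faithful and the entries of the $u^{\otimes n}$ span a dense subspace, there are $U=u^{\otimes n}$ and an index $j$ for which the elements $w_i=(\id\otimes h)(U_{ij}\Gamma(d))\in pDp'$ are not all zero. By invariance of $h$,
\[\sum_i U_{ki}\Gamma(w_i)=(\id\otimes \id\otimes h)(\id\otimes \Delta)(U_{kj}\Gamma(d))=w_k.\qedhere\]
\end{proof}

\subsection{Podle\'{s} spheres}

\begin{Def}[\cite{Pod}]\label{DefPod} For $c\in[0,\infty]$, the C$^*$-algebra $C(S_{qc}^2)$ is universal for elements $a=a^*$ and $b$ with $ba=q^2ab$ and
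\[\begin{array}{lll} b^*b=c+a-a^2,& bb^*=c+q^2a-q^4a^2&\quad\textrm{if }c<\infty,\\ b^*b=1-a^2,& bb^*=1-q^4a^2&\quad \textrm{if }c=\infty.\end{array}\]
Put $\kappa=(1+q^2)^{-1}$ if $c<\infty$, and $\kappa=0$ if $c=\infty$. The coaction is given by
\[\Gamma(N)=u^*Nu,\qquad\textrm{where}\quad N=\begin{pmatrix}a-\kappa&b^*\\ b&-q^2(a-\kappa)\end{pmatrix}.\]
\end{Def}

The last formula is the matrix form of the spin $1$ transformation rule for Podle\'{s}' generators $b^*$, $(1+q^2)(\kappa-a)$ and $b$. We will use the following facts from \cite{Pod}.

\begin{Theorem}[Podle\'{s}]\label{TheoPod} The $\G$-algebras $C(S_{qc}^2)$, $c\in[0,\infty]$, are ergodic, and no two of them are equivariantly isomorphic.
\end{Theorem}

For $x\in[-\infty,\infty]$ we abbreviate $S_x=C(S^2_{qc(|x|)})$, with $\pm\infty+m=\pm\infty$ for $m\in \mathbb{Z}$.

\section{Reflection of a projection}

\begin{Def} Let $t>0$. A \emph{pair of weight $t$} is a C$^*$-algebra $A$ together with a projection $e\in M_2(A)$ such that $\Tr(e)=t1$. A \emph{morphism} $(A,e)\rightarrow(B,f)$ is a homomorphism $\phi:A\rightarrow B$ with $\phi(e)=f$. A pair of weight $t$ is \emph{universal} if it has exactly one morphism to each pair of weight $t$.
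\end{Def}

We parametrize the weights in $[q,q^{-1}]$ by
\[t(x)=\frac{q^{x+1}+q^{-x-1}}{q^x+q^{-x}},\qquad t(\pm\infty)=q^{\mp1}.\]
For all $x\in[-\infty,\infty]$ we then have
\begin{equation}\label{EqT} q+q^{-1}-t(x)=t(-x),\qquad t(x)^{-1}=t(-x-1).\end{equation}
By the first identity, $(A,e)$ is a universal pair of weight $t(x)$ if and only if $(A,1_2-e)$ is a universal pair of weight $t(-x)$.

The next lemma is the presentation from \cite{Maj}. We check it in our parametrization.

\begin{Lem}\label{LemUniv} Let $x\in[-\infty,\infty]$.
\begin{enumerate}
\item There is an invariant projection $e_x\in M_2(S_x)$ such that $(S_x,e_x)$ is a universal pair of weight $t(x)$.
\item If $(A,e)$ is a universal pair of weight $t(x)$, and $A$ is a $\G$-algebra for which $e$ is invariant, then $A\cong S_x$.
\end{enumerate}
\end{Lem}

\begin{proof} Passing to complementary projections, we may assume $x\geq 0$. Let $\lambda=(1+q^{-2x})^{-1}$, so that $t(x)=q\lambda+q^{-1}(1-\lambda)$. Put $\mu=1-2\lambda>0$ if $x>0$, and $\mu=\frac12$ if $x=0$. Over any C$^*$-algebra, a self-adjoint matrix of quantum trace $t(x)$ can be written uniquely as
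\[e=\begin{pmatrix}\lambda+\mu a&\mu b^*\\ \mu b&1-\lambda-q^2\mu a\end{pmatrix},\qquad a=a^*.\]
The equation $e^2=e$ says that $ba=q^2ab$ and
\begin{align*}\mu^2b^*b&=\lambda(1-\lambda)+(1-2\lambda)\mu a-\mu^2a^2,\\ \mu^2bb^*&=\lambda(1-\lambda)+(1-2\lambda)q^2\mu a-q^4\mu^2a^2.\end{align*}
These are the relations of Definition \ref{DefPod} for $c=c(x)$. Indeed, $\lambda(1-\lambda)/\mu^2=c(x)$ if $x>0$, while $\lambda=\mu=\frac12$ if $x=0$. So the above matrix over $S_x$, which we call $e_x$, gives a universal pair. As $1-2\lambda=(1+q^2)\mu\kappa$, we have $e_x=\mu N+(\lambda+\mu\kappa)1_2$. Hence $e_x$ is invariant.

For the second point, universality gives an isomorphism $\phi:S_x\rightarrow A$ with $\phi(e_x)=e$. Both $\Gamma\circ\phi$ and $(\phi\otimes\id)\circ\Gamma$ send $e_x$ to $u^*eu$. As the entries of $e_x$ generate $S_x$, the map $\phi$ is equivariant.
\end{proof}

Now let $(A,e)$ be any pair of weight $t$. We define its \emph{reflection} $(A',e')$ by
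\[A'=eM_2(A)e,\qquad e'=vv^*\in M_2(A'),\qquad\textrm{where}\quad v=t^{-1/2}(1_2\otimes e)r\in A^4.\]

\begin{Prop}\label{PropRefl} Let $(A,e)$ be a pair of weight $t$.
\begin{enumerate}
\item The reflection $(A',e')$ is a pair of weight $t^{-1}$.
\item If $(A,e)$ is universal, so is $(A',e')$.
\item If $A$ is a $\G$-algebra and $e$ is invariant, then $e'$ is invariant.
\end{enumerate}
\end{Prop}

\begin{proof} By the first identity in \eqref{EqR} we have $v^*v=1$, so $e'$ is a projection. By the second,
\[\Tr(e')=t^{-1}e\,\Tr(rr^*)\,e=t^{-1}e,\]
and $e$ is the unit of $A'$. This proves the first point.

A morphism $(A,e)\rightarrow (B,f)$, applied entrywise, gives a morphism $(A',e')\rightarrow (B',f')$. So reflection is a functor from pairs of weight $t$ to pairs of weight $t^{-1}$. We claim that its square is naturally isomorphic to the identity. Since $A''$ is the corner of $vv^*$ in $M_4(A)$, we have an isomorphism
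\[\theta:A''\rightarrow A,\qquad \theta(z)=v^*zv.\]
It is natural because morphisms preserve $v$. By definition $e''=v'v'^*$, where $v'=t^{1/2}(1_2\otimes e')(r\otimes e)$, viewed as an $8\times 2$ matrix over $A$. Using $v^*e'=v^*$ and the third identity in \eqref{EqR}, we get
\[(1_2\otimes v^*)v'=(1_2\otimes r^*)(1_4\otimes e)(r\otimes e)=(1_2\otimes r^*)(r\otimes 1_2)e=-e.\]
Therefore $\theta(e'')=(1_2\otimes v^*)v'v'^*(1_2\otimes v)=e$, which proves the claim.

As the claim holds for both $t$ and $t^{-1}$, reflection is an equivalence of categories. So for any pair $(B,f)$ of weight $t^{-1}$, the morphisms $(A',e')\rightarrow(B,f)$ are in bijection with the morphisms $(A,e)\rightarrow (B',f')$. This gives the second point.

For the third point, $r$ and $1_2\otimes e$ are invariant, hence so are $v$ and $vv^*$.
\end{proof}

\begin{Prop}\label{PropCorner} For $x\in[-\infty,\infty]$, the corners of $e_x$ and $1_2-e_x$ in $M_2(S_x)$ are equivariantly isomorphic to $S_{x+1}$ and $S_{x-1}$ respectively.
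\end{Prop}

\begin{proof} The pairs $(S_x,e_x)$ and $(S_x,1_2-e_x)$ are universal of weights $t(x)$ and $t(-x)$, and their projections are invariant. By Proposition \ref{PropRefl} and \eqref{EqT}, their reflections are universal of weights $t(-x-1)$ and $t(x-1)$, again with invariant projections. Now apply Lemma \ref{LemUniv}.2, and recall that $S_{-x-1}=S_{x+1}$.
\end{proof}

\section{The Morita class of a Podle\'{s} sphere}

\begin{proof}[Proof (of Theorem \ref{TheoMain})] By Proposition \ref{PropCorner} and Lemma \ref{LemFull}, each $S_x$ is $\G$-Morita equivalent with $S_{x+1}$, and hence with $S_{x+m}$ for all $m\in\mathbb{Z}$.

Conversely, let $B$ be an ergodic $\G$-algebra which is $\G$-Morita equivalent with $S_x$. Choose a $\G$-algebra $D$ with full invariant projections $p$ and $p'=1-p$ such that $pDp\cong S_x$ and $p'Dp'\cong B$. Call an invariant projection in $M_{2^n}(D)$ \emph{spherical} if its corner is equivariantly isomorphic to $S_{x+m}$ for some $m\in \mathbb{Z}$. If $s$ is spherical, then the corner of $1_2\otimes s$ is isomorphic to some $M_2(S_{x+m})$, so by Proposition \ref{PropCorner} the projection $1_2\otimes s$ is a sum of two spherical projections. By induction, $1_{2^n}\otimes p$ is a finite sum of spherical projections for every $n$.

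As $p$ is full, $pDp'\neq 0$. Let $w\in D^{2^n}$ be a column as in Lemma \ref{LemCol}. Since $(1_{2^n}\otimes p)w=w$, there is a spherical projection $s$ with $\xi=sw\neq0$. The column $\xi$ is invariant, so $\xi^*\xi$ and $\xi\xi^*$ are non-zero positive invariant elements in the corners of $p'$ and $s$. Both corners are ergodic. After rescaling $\xi$, we therefore have $\xi^*\xi=p'$, and then the projection $\xi\xi^*$ must equal $s$. Thus
\[p'Dp'\rightarrow sM_{2^n}(D)s,\qquad z\mapsto \xi z\xi^*\]
is an isomorphism. It is equivariant because $U\Gamma(\xi z\xi^*)U^*=\xi\Gamma(z)\xi^*$ for $U=u^{\otimes n}$. Hence $B\cong S_{x+m}=C(S^2_{qc(|x+m|)})$ for some $m\in\mathbb{Z}$.

Finally, by Theorem \ref{TheoPod} and the injectivity of $c$ on $[0,\infty]$, we have $S^2_{qc(y)}\cong S^2_{qc(|x+m|)}$ only if $y=|x+m|$. This gives the last assertion of the theorem.
\end{proof}

\end{document}
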